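\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of Asymptotic Normality for Moment Estimators\\
of the Spectral Measure with Unknown Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moments of convex combinations of the spectral vector determine how the extremes of a regularly varying random vector depend on each other. Oesting and Wintenberger estimate these moments after standardizing the margins by order statistics and Hill estimators. Their main result is a functional central limit theorem for this procedure. We give a short proof of it that uses no empirical process theory. The estimators are polynomials in the weights, and the sums from which they are built are increasing in the marginal parameters up to a Lipschitz term. Hence one application of Chebyshev's inequality on a finite grid handles the order statistics, the Hill estimators and the moments together, and Lyapunov's theorem finishes the proof. The argument also gives the limit without the differentiability assumption of the original result.
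\end{abstract}

\noindent\textbf{Keywords:} Asymptotic linearity; Hill estimator; moment estimator; regular variation; spectral measure.

\section{Introduction}

The joint extremes of a heavy-tailed random vector $\bm X\in[0,\infty)^d$ are usually studied on a common marginal scale. If the standardized vector $\bm X^*$ is regularly varying, then its direction, given that its norm is large, converges in law to a spectral vector $\bm\Theta$. In practice the standardization has to be estimated from the same sample as the law of $\bm\Theta$. The two errors are of the same order, and the main difficulty in the asymptotic theory is to insert the estimated margins into a statistic that depends on them discontinuously.

This is traditionally done by means of tail empirical processes. For the bivariate spectral measure, we refer to \citet{EHS97}, who fit the marginal tails, and to \citet{EHP01} and \citet{LS23}, who use ranks. The stable tail dependence function in arbitrary dimension is treated by \citet{EKS12}. Recent results for rank-based estimators include the finite-sample linearizations of \citet{BCEV26} and the asymptotic normality of clipped moments in \citet{HS26}.

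\citet{OW24}, henceforth OW, estimate the moments $\EE[(\bm v^\top\bm\Theta)^p]$ for weight vectors $\bm v$ in the simplex. They divide each margin by its $k$th largest value and raise it to the power given by its Hill estimator. Their main result, Theorem~10, states that the resulting process in $(\bm v,p)$ is asymptotically Gaussian; all numbers refer to the arXiv version. Their proof, the only one we know of, starts from two functional central limit theorems indexed by a fixed neighbourhood of the true marginal parameters, one for the moments and one for the Hill statistics. Both rest on bracketing entropy bounds and Theorem~2.11.9 of \citet{VW96}. The functional delta method, Skorokhod's representation and Vervaat's lemma then lead to the result.

In this paper, we prove the theorem without any of these tools. Three observations make this possible. First, the dependence on $\bm v$ is polynomial, so that finitely many weight vectors suffice. Second, the marginal parameters matter only within distance $O(k^{-1/2})$ of their true values, where the normalized increments of the relevant sums have vanishing variance. Third, these sums satisfy a one-sided Lipschitz bound in the marginal parameters, so that it is enough to control them on a grid whose number of points does not depend on the sample size. Apart from standard facts on regularly varying functions, we need only Chebyshev's inequality and Lyapunov's central limit theorem. The auxiliary functional limit theorems of OW are neither used nor reproved.

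The technique has classical antecedents. Combining monotonicity with a finite grid in a shrinking neighbourhood is the method of asymptotic linearity used by \citet{J69} and \citet{B75}; see also \citet{R82} for statistics with estimated parameters. Our treatment of order statistics follows the idea of \citet{G71}, and local perturbations of the threshold were applied to the Hill estimator by \citet{H91}. The parametrization by scales and powers and the concluding use of the mean value theorem are taken from OW, who also exploit the polynomial structure for $p=1,2$ when optimizing the weights. Our contribution is the reduction of their whole theorem to one such local argument.

Section~\ref{sec:comb} contains the setting and two deterministic lemmas. The limit theorems are stated in Section~\ref{sec:an}, first for deterministic and then for random thresholds. In Section~\ref{sec:appl}, we remove the differentiability assumption and compute the limit in an example. Section~\ref{sec:concl} concludes. The limit theorems are proved in Appendices~\ref{app:det}--\ref{app:main}. Appendix~\ref{app:second} supplies a standard bias estimate which OW use without proof.

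\section{Convex combinations under marginal transformations}\label{sec:comb}

Let $\bm X_1,\bm X_2,\ldots$ be independent copies of a $[0,\infty)^d$-valued random vector $\bm X$. Suppose that there are $\alpha_i,r_i>0$ such that $\bm X^*=(r_i^{-1}X_i^{\alpha_i})_{1\le i\le d}$ satisfies
\begin{equation}\label{eq:rv}
a^*(u)\,\EE f(\bm X^*/u)\longrightarrow \mu f:=\int f\dd\mu,\qquad u\to\infty,
\end{equation}
for all bounded, $\mu$-a.e.\ continuous $f$ vanishing near the origin. Here $a^*$ is a positive function, and the exponent measure $\mu$ is homogeneous of order $-1$ with $\mu\{x_i>1\}=1$ for all $i$. In particular, $1/a^*(u)\sim\PP(X_i^*>u)$, and this tail is regularly varying with index $-1$. The margins need not be continuous.

Fix a non-empty set $I\subset\{1,\ldots,d\}$ and a non-empty finite set $K\subset\NN$. Only the coordinates in $I$ enter the estimators. We therefore index all vectors by $I$ from now on and replace $\mu$ by its projection, with the mass at the origin discarded. The weights range over the compact set
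\[
V=\Big\{(v_i)_{i\in I}:\ v_1,\ldots,v_d\ge0,\ \textstyle\sum_{i=1}^d v_i=1\Big\}.
\]
We write $\|\cdot\|$ for the maximum norm. Products $\circ$, ratios, powers and inequalities of vectors are understood componentwise. The extremal coefficient $\tau_I=\mu\{\|\bm x\|>1\}$ and the spectral vector $\bm\Theta$, which has norm one and is denoted by $\bm\Theta^I_I$ in OW, are related to $\mu$ by
\begin{equation}\label{eq:polar}
\mu f=\tau_I\,\EE\int_0^\infty f(r\bm\Theta)\,r^{-2}\dd r .
\end{equation}

A marginal transformation is given by a pair $\bm t=(\bm s,\bm\beta)$ of positive vectors and maps $\bm x$ to $\bm y=(\bm s\circ\bm x)^{1/\bm\beta}$. For $i\in I$, $\bm v\in V$ and $p\in K$, put
\begin{align*}
\chi^i_{\bm t}(\bm x)&=\ind\{s_ix_i>1\}, & g^i_{\bm t}(\bm x)&=\log^+(s_ix_i),\\
\chi_{\bm t}(\bm x)&=\ind\{\|\bm s\circ\bm x\|>1\}, & f^{\bm v,p}_{\bm t}(\bm x)&=\big(\bm v^\top\bm y/\|\bm y\|\big)^p\,\chi_{\bm t}(\bm x).
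\end{align*}
Let $\cF$ consist of all these families $\chi^i,g^i,\chi,f^{\bm v,p}$. When a member of $\cF$ is used as a function without a subscript, we mean $\bm t=\bm 1$. By homogeneity,
\begin{equation}\label{eq:hom}
\mu\chi^i_{\bm t}=\mu g^i_{\bm t}=s_i,\qquad \mu f_{(\lambda\bm s,\bm\beta)}=\lambda\,\mu f_{(\bm s,\bm\beta)},\qquad f\in\cF,\ \lambda>0 .
\end{equation}
The limiting moments of the transformed vector are
\[
c(\bm v,\bm t,p)=\frac{\mu f^{\bm v,p}_{\bm t}}{\mu\chi_{\bm t}},\qquad\text{so that}\qquad c(\bm v,\bm 1,p)=\EE[(\bm v^\top\bm\Theta)^p].
\]

The first lemma takes care of all uniformity in $\bm v$.

\begin{lemma}\label{lem:poly}
For each $p\in K$, there are finitely many points $\bm v_j\in V$ and polynomials $q_j$ such that $f^{\bm v,p}_{\bm t}=\sum_j q_j(\bm v)f^{\bm v_j,p}_{\bm t}$ for all $\bm v\in V$ and all $\bm t$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $p$, restricted to $V$, form a finite-dimensional space whose dual is spanned by point evaluations. Choose $\bm v_j$ such that the evaluations at these points form a basis, and let $(q_j)$ be the dual basis. Then $P=\sum_jP(\bm v_j)q_j$ for every $P$ in the space, in particular for $P(\bm v)=f^{\bm v,p}_{\bm t}(\bm x)$.
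\end{proof}

The second lemma says that, as $\bm t$ increases, our functions can only jump upwards. Let $T$ be the set of all $\bm t$ with components in $[1/2,2]$, and let
\[
w(\bm x)=\big(1+\log(2\|\bm x\|)\big)\,\ind\{\|\bm x\|>1/2\}.
\]
Then $\mu w<\infty$, and $0\le f_{\bm t}\le w$ for all $f\in\cF$ and $\bm t\in T$.

\begin{lemma}\label{lem:lip}
With $C=16\max K$, all $f\in\cF$ and $\bm t,\bm t'\in T$ satisfy
\begin{align}
f_{\bm t'}-f_{\bm t}&\ge-C\|\bm t'-\bm t\|\,w\qquad\text{if }\bm t\le\bm t',\label{eq:onesided}\\
|f_{\bm t'}-f_{\bm t}|&\le C\|\bm t'-\bm t\|\,w+\sum\nolimits_{i\in I}|\chi^i_{\bm t'}-\chi^i_{\bm t}|,\label{eq:twosided}\\
|\mu f_{\bm t'}-\mu f_{\bm t}|&\le(C\mu w+d)\,\|\bm t'-\bm t\|.\label{eq:meanlip}
\end{align}
\end{lemma}
\begin{proof}
Eq.~\eqref{eq:meanlip} follows by integrating \eqref{eq:twosided}, since $\mu|\chi^i_{\bm t'}-\chi^i_{\bm t}|=|s_i'-s_i|$. The first two inequalities are immediate for $\chi^i$, $\chi$ and $g^i$. For $f=f^{\bm v,p}$, fix $\bm x$ with $\|\bm x\|>1/2$ and write $f_{\bm t}=\varphi_{\bm t}\chi_{\bm t}$, where
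\[
\varphi_{\bm t}(\bm x)=(\bm v^\top\bm y/R)^p\in[0,1],\qquad R=\|\bm y\|\vee1 .
\]
As $\log R\le2\log(2\|\bm x\|)$, we have $|y_i\log y_i|\le R(1+\log R)\le2Rw$. Along the segment from $\bm t$ to $\bm t'$, traversed at unit speed, it follows that
\[
|\dot y_i|\le\frac{y_i}{s_i\beta_i}+\frac{|y_i\log y_i|}{\beta_i}\le8Rw .
\]
The same bound holds a.e.\ for $|\dot R|$, so $y_i/R$ has Lipschitz constant $16w$. Hence $|\varphi_{\bm t'}-\varphi_{\bm t}|\le16p\,\|\bm t'-\bm t\|\,w$. Both inequalities now follow from
\[
f_{\bm t'}-f_{\bm t}=(\varphi_{\bm t'}-\varphi_{\bm t})\chi_{\bm t}+\varphi_{\bm t'}(\chi_{\bm t'}-\chi_{\bm t}).\qedhere
\]
\end{proof}

\section{Asymptotic normality}\label{sec:an}

\subsection{Deterministic thresholds and their local perturbations}

Throughout, $k=k_n\to\infty$, $k/n\to0$ and $u_n\to\infty$ with $a^*(u_n)\sim n/k$. We work under two bias conditions.
\begin{itemize}
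\item[(B1)] There is $\delta>0$ such that, for each of the families $f=\chi^i,\chi,f^{\bm v,p}$,
\[
\sup_{\|\bm t-\bm 1\|\le\delta}\sqrt k\,\big|a^*(u_n)\EE f_{\bm t}(\bm X^*/u_n)-\mu f_{\bm t}\big|\to0 .
\]
\item[(B2)] For each $i\in I$, we have $\sqrt k\,\big(a^*(u_n)\EE\log^+(X_i^*/u_n)-1\big)\to0$.
\end{itemize}
Condition (B1) is contained in the bias assumption of Corollary~6 in OW, applied to $I$ and to its singletons. Condition (B2) follows from their second order condition, see Prop.~\ref{prop:second} below.

We adjust the threshold slightly so that it matches $k$. Put $\lambda_n=ka^*(u_n)/n\to1$ and $b_n=u_n/\lambda_n$, and define
\[
\widehat\mu_nf=\frac1k\sum_{l=1}^nf(\bm X_l^*/b_n),\qquad \mu_nf=\EE\,\widehat\mu_nf,\qquad W_nf=\sqrt k\,(\widehat\mu_nf-\mu f).
\]
Let $W$ be a centered Gaussian process on $L^2(\mu)$ with $\Cov(Wf,Wf')=\mu(ff')$. The following result is proved in Appendix~\ref{app:det}.

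\begin{theorem}\label{thm:det}
Assume (B1) and (B2).
\begin{itemize}
\item[(a)] The finite-dimensional distributions of $(W_nf)_{f\in\cF}$ converge to those of $(Wf)_{f\in\cF}$.
\item[(b)] For any random vectors $\bm t_n$ with $\sqrt k(\bm t_n-\bm 1)=O_p(1)$ and any $f\in\cF$, we have $W_nf_{\bm t_n}=W_nf+o_p(1)$.
\end{itemize}
\end{theorem}

\subsection{Random thresholds and estimated tail indices}

Let $X_{k:n,i}$ be the $k$th largest of $X_{1i},\ldots,X_{ni}$. The Hill estimators and the moment estimators of OW are given by
\[
\frac1{\widehat\alpha_i}=\frac{\sum_{l=1}^n\log^+(X_{li}/X_{k:n,i})}{\sum_{l=1}^n\ind\{X_{li}>X_{k:n,i}\}},\qquad
\frac{\widetilde M_{n,k,I}(\bm v,p)}{\widetilde P_{n,k,I}}=\frac{\sum_{l=1}^n(\bm v^\top\bm Z_l/\|\bm Z_l\|)^p\,\ind\{\|\bm Z_l\|>1\}}{\sum_{l=1}^n\ind\{\|\bm Z_l\|>1\}},
\]
where $\bm Z_l=(\bm X_l/\bm X_{k:n})^{\widehat{\bm\alpha}}$. They may be defined arbitrarily if a denominator vanishes; the proofs show that the probability of this event tends to zero. Set
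\[
\widehat{\bm s}=b_n/\bm X^*_{k:n},\qquad\widehat{\bm\beta}=\bm\alpha/\widehat{\bm\alpha},\qquad\widehat{\bm t}=(\widehat{\bm s},\widehat{\bm\beta}).
\]
Then $\bm Z_l=(\widehat{\bm s}\circ\bm X_l^*/b_n)^{1/\widehat{\bm\beta}}$, and the definitions become
\begin{equation}\label{eq:repr}
\widehat\beta_i=\frac{\widehat\mu_ng^i_{(\widehat{\bm s},\bm 1)}}{\widehat\mu_n\chi^i_{(\widehat{\bm s},\bm 1)}},\qquad
\frac{\widetilde M_{n,k,I}(\bm v,p)}{\widetilde P_{n,k,I}}=\frac{\widehat\mu_nf^{\bm v,p}_{\widehat{\bm t}}}{\widehat\mu_n\chi_{\widehat{\bm t}}}.
\end{equation}

To control the bias of $\widehat\alpha_i$, OW impose the second order condition of \citet{HF06}, written as
\begin{equation}\label{eq:second}
\lim_{x\to\infty}\frac{a^*(x)\PP(X_i^*>xs)-s^{-1}}{A_i(a^*(x))}=\kappa_i(s),\quad s>0,\qquad\text{with}\qquad\sqrt k\,A_i(n/k)\to0,
\end{equation}
where $A_i$ is positive and tends to zero at infinity. In the cited condition, $\kappa_i(s)$ is not a multiple of $s^{-1}$ and $A_i$ is regularly varying. Either one of these two properties is enough for us, and we understand \eqref{eq:second} to include at least one of them.

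\begin{proposition}\label{prop:second}
If (B1) holds and \eqref{eq:second} holds for all $i\in I$, then so does (B2).
\end{proposition}

This estimate is verified in Appendix~\ref{app:second}. Next, Thm.~\ref{thm:det} yields expansions of the marginal estimators, proved in Appendix~\ref{app:marg}. They contain the joint asymptotic normality of the Hill estimators, that is, Theorem~8 of OW; see also \citet{S19}.

\begin{theorem}\label{thm:marg}
Under (B1) and (B2), we have, for all $i\in I$,
\[
\sqrt k(\widehat s_i-1)=-W_n\chi^i+o_p(1),\qquad\sqrt k(\widehat\beta_i-1)=W_n(g^i-\chi^i)+o_p(1).
\]
\end{theorem}

We come to the main result. Define the jointly Gaussian variables
\[
\widetilde G(\bm v,p)=\frac1{\tau_I}W\big(f^{\bm v,p}-c(\bm v,\bm 1,p)\chi\big),\qquad G^0_i=W\chi^i,\qquad\widetilde H_i=\frac1{\alpha_i}W(g^i-\chi^i),
\]
where we take the version of $\widetilde G$ that is polynomial in $\bm v$, as provided by Lemma~\ref{lem:poly}. Note that $\widetilde H_i$ is the limit of $\sqrt k(1/\widehat\alpha_i-1/\alpha_i)$.

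\begin{theorem}[OW, Theorem 10]\label{thm:main}
Assume \eqref{eq:rv}, (B1), and either \eqref{eq:second} for all $i\in I$ or just (B2). For $i\in I$ and $p\in K$, let the partial derivatives $c_{s_i}$ and $c_{\beta_i}$ of $c$ exist and be continuous in $(\bm v,\bm t)$ for $\bm v\in V$ and $\bm t$ near $\bm 1$. Then
\[
\sqrt k\left(\frac{\widetilde M_{n,k,I}(\bm v,p)}{\widetilde P_{n,k,I}}-c(\bm v,\bm 1,p)\right)\longrightarrow
\widetilde G(\bm v,p)-\sum_{i\in I}c_{s_i}(\bm v,\bm 1,p)\,G_i^0+\sum_{i\in I}c_{\beta_i}(\bm v,\bm 1,p)\,\alpha_i\widetilde H_i
\]
weakly in $\ell^\infty(V\times K)$.
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}\label{rem:compare}
We compare this statement with the original one.
\begin{enumerate}
\item The variables $\widetilde G$, $G^0_i$ and $\widetilde H_i$ have the joint law given in Theorems~5 and~8 and Remarks~7 and~9 of OW. Indeed, with $F=(\bm v^\top\bm\Theta)^p$ and $F'=(\bm v'^\top\bm\Theta)^{p'}$, integrating over $r$ in \eqref{eq:polar} gives
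\begin{gather*}
\Cov(\widetilde G(\bm v,p),\widetilde G(\bm v',p'))=\tau_I^{-1}\Cov(F,F'),\qquad\Cov(\widetilde G(\bm v,p),G_i^0)=\Cov(F,\Theta_i),\\
\Cov(G_i^0,G_j^0)=\alpha_i\alpha_j\Cov(\widetilde H_i,\widetilde H_j)=\tau_I\EE[\Theta_i\wedge\Theta_j],\\
\Cov(\widetilde H_i,\widetilde G(\bm v,p))=0,\qquad\alpha_i\Cov(\widetilde H_i,G_j^0)=\tau_I\EE[\Theta_j\log^+(\Theta_i/\Theta_j)],
\end{gather*}
the last integrand being zero if $\Theta_j=0$.
\item In the arXiv version of OW, the statement has a minus sign in front of the terms $c_{\beta_i}\alpha_i\widetilde H_i$, whereas the proof arrives at a plus sign, as we do. Example~\ref{ex:sign} shows that the two laws can differ, so the minus sign is a misprint.
\item As in OW, $c$ is the limit of the ratio estimator with fixed $\bm t$, and the bias is measured from the limit $\mu f_{\bm t}$ of the expectation. Their explicit formulas for these limits restrict the integral in \eqref{eq:polar} to $r>1$. This is exact for $\bm s\le\bm 1$; in general the full range of $r$ is needed.
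\item Given (B1), condition (B2) is also necessary for the Hill estimators to have the centered Gaussian limits $\widetilde H_i$ that appear in the theorem; see the end of Appendix~\ref{app:marg}. Hence we cover every version of the second order condition under which Theorem~8 of OW holds.
\end{enumerate}
\end{remark}

\section{Application: The limit without differentiability}\label{sec:appl}

Differentiability of $c$ enters only in the last step of the proof, where directional derivatives would do. For the stable tail dependence function, limits of this kind were obtained by \citet{BSV14}. Nothing in this section is needed for Thm.~\ref{thm:main}.

\begin{corollary}\label{cor:dir}
The derivative $c'(\bm v,p;\bm h)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\{c(\bm v,\bm 1+\varepsilon\bm h,p)-c(\bm v,\bm 1,p)\}$ always exists. Under \eqref{eq:rv}, (B1) and (B2) alone, the process in Thm.~\ref{thm:main} converges weakly in $\ell^\infty(V\times K)$ to
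\[
\widetilde G(\bm v,p)+c'\big(\bm v,p;(-\bm G^0,\bm\alpha\circ\widetilde{\bm H})\big).
\]
If almost surely only one component of $\bm\Theta$ equals $1$, this is the Gaussian limit of Thm.~\ref{thm:main}, with
\begin{equation}\label{eq:deriv}
c_{s_i}(\bm v,\bm 1,p)=\EE[\Delta_i]+\Cov\big((\bm v^\top\bm\Theta)^p,\ind\{\Theta_i=1\}\big),\qquad
c_{\beta_i}(\bm v,\bm 1,p)=-\EE[\Delta_i(1+\log\Theta_i)].
\end{equation}
Here $\Delta_i=p(\bm v^\top\bm\Theta)^{p-1}\big(v_i\Theta_i-\bm v^\top\bm\Theta\,\ind\{\Theta_i=1\}\big)$ and $0\log0=0$.
\end{corollary}
\begin{proof}
Let $Y$ be unit Pareto and independent of $\bm\Theta$, and let $\rho=\|\bm s\circ\bm\Theta\|$. Rescaling $r$ by $\rho$ in \eqref{eq:polar} gives
\begin{equation}\label{eq:cpolar}
c(\bm v,\bm t,p)=\frac{\EE\big[\rho\,(\bm v^\top\bm z/\|\bm z\|)^p\big]}{\EE[\rho]},\qquad\bm z=(Y\bm s\circ\bm\Theta/\rho)^{1/\bm\beta}.
\end{equation}
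As functions of $\bm t$, both integrands are compositions of smooth maps and finite maxima, so they have directional derivatives. The upper one equals $\rho\,\varphi_{(\bm s/\rho,\bm\beta)}(Y\bm\Theta)$. By the proof of Lemma~\ref{lem:lip}, both are therefore Lipschitz near $\bm 1$ with constant at most a fixed multiple of $1+\log Y$. Dominated convergence shows that $c'$ exists.

By \eqref{eq:meanlip}, the difference quotients of $c$ have a common Lipschitz constant in $\bm h$. Together with Lemma~\ref{lem:poly}, this shows that they converge uniformly in $\bm v$ and locally uniformly in $\bm h$, and that $\bm h\mapsto c'(\cdot,\cdot\,;\bm h)$ is continuous into $\ell^\infty(V\times K)$. Thus the right-hand side of \eqref{eq:mvt} in Appendix~\ref{app:main} can be replaced by $c'(\bm v,p;\sqrt k(\widehat{\bm t}-\bm 1))+o_p(1)$, and the continuous mapping theorem gives the limit.

If the maximal component of $\bm\Theta$ is unique, the integrands are differentiable at $\bm t=\bm 1$. At this point, $\Delta_j$ is the derivative of $(\bm v^\top\bm z/\|\bm z\|)^p$ with respect to $\log z_j$, and $\sum_j\Delta_j=0$. Moreover, $\partial\rho/\partial s_i=\ind\{\Theta_i=1\}$ and, for $\Theta_j>0$,
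\[
\frac{\partial\log z_j}{\partial s_i}=\ind\{i=j\}-\ind\{\Theta_i=1\},\qquad\frac{\partial\log z_j}{\partial\beta_i}=-\ind\{i=j\}\log(Y\Theta_j).
\]
Since $\EE\log Y=1$, Eq.~\eqref{eq:deriv} follows.
\end{proof}

\begin{example}\label{ex:sign}
Let $d=2$, $I=\{1,2\}$, $\theta=1/e$ and $\bm X=\bm X^*=Q\bm\Theta$. Here $\bm\Theta$ is uniform on $\{(1,\theta),(\theta,1)\}$, and $Q$ is independent of $\bm\Theta$ with $\PP(Q>x)=(x^{-1}+x^{-2})/2$ for $x\ge1$. With $a^*(u)=4u/(1+\theta)$, the differences in (B1) are $O(1/u_n)$. Hence (B1) and \eqref{eq:second} hold for $A_i(x)=1/x$ and $k=\lfloor\sqrt n\rfloor$. For $\bm t$ near $\bm 1$, the function $\rho$ in \eqref{eq:cpolar} is smooth and $z_1=z_2$ for at most one value of $Y$. By dominated convergence, $c$ is continuously differentiable there.

Take $p=1$ and $\bm v=(1,0)$, so that we estimate $1/\tau_I=(1+\theta)/2$. Eq.~\eqref{eq:deriv} gives
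\[
c_{s_1}=-c_{s_2}=\frac{1+\theta}4,\qquad c_{\beta_1}=0,\qquad c_{\beta_2}=\frac\theta2 .
\]
By Rem.~\ref{rem:compare}, $\widetilde H_2$ is uncorrelated with $\widetilde G$ and $G^0_2$, while $\Cov(\widetilde H_2,G_1^0)=\theta/(1+\theta)$. The covariance of $\widetilde G-\sum_ic_{s_i}G_i^0$ and $c_{\beta_2}\widetilde H_2$ is thus $-\theta^2/8$. Reversing the sign of the last term in Thm.~\ref{thm:main} would overstate the asymptotic variance by $\theta^2/2$.
\end{example}

\section{Conclusion}\label{sec:concl}

Up to a uniformly negligible remainder, the normalized estimation error of the moments is a fixed function of finitely many sums of independent random variables. The one-sided bound \eqref{eq:onesided} makes this reduction elementary. The argument relies on the marginal transformations having finitely many parameters, so it does not directly cover standardization by ranks.

\appendix

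\section{Proof of Theorem~\ref{thm:det}}\label{app:det}

\emph{Bias and moments.} Since $\log^+(sx)=\log^+x+\int_1^s\ind\{rx>1\}\,r^{-1}\dd r$, condition (B2) and condition (B1) for $\chi^i$ imply that (B1) also holds for $g^i$. By \eqref{eq:hom},
\[
(\mu_n-\mu)f_{(\bm s,\bm\beta)}=\lambda_n^{-1}\big\{a^*(u_n)\EE f_{(\lambda_n\bm s,\bm\beta)}(\bm X^*/u_n)-\mu f_{(\lambda_n\bm s,\bm\beta)}\big\}.
\]
Consequently,
\begin{equation}\label{eq:bias}
\EE\,W_nf_{\bm t_n}\to0\qquad\text{for every }f\in\cF\text{ and every deterministic sequence }\bm t_n\to\bm 1 .
\end{equation}
As $n/k\sim a^*(b_n)$, we have $\mu_n\to\mu$ in the sense of \eqref{eq:rv}. Potter's bound \citep[Theorem~1.5.6]{BGT87} gives $\PP(\|\bm X^*\|>ru)\le2r^{-1/2}\,\PP(\|\bm X^*\|>u)$ for all $r\ge1$ and all large $u$. Taking $u=b_n/2$, we get $\mu_n\{2\|\bm x\|>r\}=O(r^{-1/2})$ uniformly in $r\ge1$ and large $n$. Hence $\mu_nw\le\mu_nw^2\le\mu_nw^3=O(1)$.

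\medskip
\emph{Part (a).} For $f,f'\in\cF$, the product $ff'$ is bounded by $w^2$ and is continuous off the $\mu$-null hyperplanes $\{x_i=1\}$. Truncating it at level $M$ changes $\mu_n(ff')$ by at most $M^{-1/2}\mu_nw^3$. Therefore,
\[
\Cov(W_nf,W_nf')=\mu_n(ff')-\frac kn\,\mu_nf\,\mu_nf'\to\mu(ff').
\]
The third absolute central moments of the $n$ independent summands of $W_nf$ add up to at most $8k^{-1/2}\mu_nw^3\to0$. Lyapunov's theorem, the Cram\'er--Wold device and \eqref{eq:bias} prove (a).

\medskip
\emph{Part (b).} Put $D_n(\bm h)=W_n(f_{\bm t}-f)$ with $\bm t=\bm 1+\bm h/\sqrt k$. For fixed $\bm h$, Eq.~\eqref{eq:bias} gives $\EE D_n(\bm h)\to0$. Each function $\chi^i_{\bm t}-\chi^i$ has constant sign, so \eqref{eq:twosided} and \eqref{eq:bias} give
\[
\Var\,D_n(\bm h)\le\mu_n\big((f_{\bm t}-f)^2\big)\le\frac{2C^2\|\bm h\|^2}k\,\mu_nw^2+2d\sum_{i\in I}|\mu_n\chi^i_{\bm t}-\mu_n\chi^i|\to0 .
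\]
By Chebyshev's inequality, $D_n(\bm h)\to_p0$.

Now let $M,N\in\NN$, and let $\Gamma$ be the finite grid of mesh $1/N$ in the cube $\{\|\bm h\|\le M\}$. For $k\ge4M^2$ and $\bm h\le\bm h'$ in this cube, \eqref{eq:onesided} and \eqref{eq:meanlip} yield
\[
D_n(\bm h')-D_n(\bm h)\ge-\Lambda_n\|\bm h'-\bm h\|,\qquad\Lambda_n=C\,\widehat\mu_nw+C\mu w+d .
\]
Here $\Lambda_n=O_p(1)$ because its mean is bounded. Rounding the components of $\bm h$ down and up to grid points $\bm h^-$ and $\bm h^+$, we obtain
\[
D_n(\bm h^-)-\Lambda_n/N\le D_n(\bm h)\le D_n(\bm h^+)+\Lambda_n/N .
\]
Thus, for $\bm h_n=\sqrt k(\bm t_n-\bm 1)$ and $\varepsilon>0$,
\[
\PP(|D_n(\bm h_n)|>2\varepsilon)\le\PP(\|\bm h_n\|>M)+\PP(\Lambda_n>N\varepsilon)+\sum_{\bm h\in\Gamma}\PP(|D_n(\bm h)|>\varepsilon).
\]
Letting first $n\to\infty$ and then $M,N\to\infty$ proves (b).\qed

\section{Proof of Theorem~\ref{thm:marg}}\label{app:marg}

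Let $J_n(s)=k^{-1}\#\{l\le n:\ sX^*_{li}>b_n\}$ for $s>0$. Whether or not there are ties, $J_n(s)\ge1$ if and only if $s>\widehat s_i$, where $\widehat s_i=\infty$ if $X_{k:n,i}=0$. By \eqref{eq:hom} and Thm.~\ref{thm:det}(b), every random sequence $h_n=O_p(1)$ satisfies
\begin{equation}\label{eq:count}
\sqrt k\,\big(J_n(1+h_n/\sqrt k)-1\big)=h_n+W_n\chi^i+o_p(1).
\end{equation}
Put $\widehat h=\sqrt k(\widehat s_i-1)$. The choices $h_n=\pm M$ give
\[
\PP(|\widehat h|>M)\le\PP\big(J_n(1-M/\sqrt k)\ge1\big)+\PP\big(J_n(1+M/\sqrt k)<1\big)\to\PP(|W\chi^i|\ge M),
\]
so $\widehat h=O_p(1)$. We may therefore take $h_n=\widehat h$ and $h_n=\widehat h+1/k$ in \eqref{eq:count}. The left-hand side is negative in the first case and non-negative in the second. Hence $\widehat h+W_n\chi^i=o_p(1)$, which is the first claim, and $J_n(\widehat s_i)\to_p1$.

Since $\mu g^i_{\bm t}=\mu\chi^i_{\bm t}$ for all $\bm t$, Eq.~\eqref{eq:repr} and Thm.~\ref{thm:det}(b) give
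\begin{equation}\label{eq:hill}
J_n(\widehat s_i)\,\sqrt k(\widehat\beta_i-1)=W_n\big(g^i_{(\widehat{\bm s},\bm 1)}-\chi^i_{(\widehat{\bm s},\bm 1)}\big)=W_n(g^i-\chi^i)+o_p(1).
\end{equation}
The right-hand side is $O_p(1)$ by Thm.~\ref{thm:det}(a), and the second claim follows.\qed

\medskip
We add the justification of the last part of Rem.~\ref{rem:compare}. Assume only (B1), and let $\eta_n$ be the expression in (B2). Then \eqref{eq:bias} for $g^i$ becomes $\EE\,W_ng^i_{\bm t_n}=\eta_n/\lambda_n+o(1)$. This shift cancels in $D_n$, so \eqref{eq:hill} remains valid. Its right-hand side is now $\eta_n/\lambda_n$ plus an asymptotically standard normal variable. A centered Gaussian limit therefore forces $\eta_n\to0$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Prop.~\ref{prop:second}, we may assume (B2). All remainders below are uniform in $(\bm v,p)\in V\times K$. Thm.~\ref{thm:marg} shows that $\sqrt k(\widehat{\bm t}-\bm 1)=O_p(1)$. Hence Thm.~\ref{thm:det} and Lemma~\ref{lem:poly} give
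\[
W_nf^{\bm v,p}_{\widehat{\bm t}}=W_nf^{\bm v,p}+o_p(1),\qquad W_n\chi_{\widehat{\bm t}}=W_n\chi+o_p(1),
\]
and these terms are uniformly $O_p(1)$. With \eqref{eq:meanlip}, we also get $\widehat\mu_n\chi_{\widehat{\bm t}}=\tau_I+o_p(1)$ and $c(\bm v,\widehat{\bm t},p)=c(\bm v,\bm 1,p)+o_p(1)$. By \eqref{eq:repr} and the definition of $c$,
\begin{align}
\sqrt k\left(\frac{\widetilde M_{n,k,I}(\bm v,p)}{\widetilde P_{n,k,I}}-c(\bm v,\widehat{\bm t},p)\right)
&=\frac{W_nf^{\bm v,p}_{\widehat{\bm t}}-c(\bm v,\widehat{\bm t},p)\,W_n\chi_{\widehat{\bm t}}}{\widehat\mu_n\chi_{\widehat{\bm t}}}\notag\\
&=\frac1{\tau_I}W_n\big(f^{\bm v,p}-c(\bm v,\bm 1,p)\chi\big)+o_p(1).\label{eq:ratio}
\end{align}
The partial derivatives of $c$ are uniformly continuous for $\bm v\in V$ and $\bm t$ in a compact neighbourhood of $\bm 1$. The mean value theorem and Thm.~\ref{thm:marg} therefore give
\begin{equation}\label{eq:mvt}
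\sqrt k\big(c(\bm v,\widehat{\bm t},p)-c(\bm v,\bm 1,p)\big)
=\sum_{i\in I}\Big(-c_{s_i}(\bm v,\bm 1,p)\,W_n\chi^i+c_{\beta_i}(\bm v,\bm 1,p)\,W_n(g^i-\chi^i)\Big)+o_p(1).
\end{equation}
Add \eqref{eq:ratio} and \eqref{eq:mvt}. By Lemma~\ref{lem:poly}, the leading term is a linear combination of the finitely many variables $W_nf^{\bm v_j,p}$, $W_n\chi$, $W_n\chi^i$ and $W_ng^i$, whose coefficients are fixed bounded functions of $(\bm v,p)$. Thm.~\ref{thm:det}(a) and the continuous mapping theorem complete the proof.\qed

\section{Proof of Proposition~\ref{prop:second}}\label{app:second}

We drop the index $i$. Put $L(x)=x\PP(X^*>x)$, $B(x)=A(a^*(x))$ and $\gamma=LB$. Since $a^*(x)L(x)/x\to1$, condition \eqref{eq:second} implies
\begin{equation}\label{eq:erv}
\frac{L(xs)-L(x)}{\gamma(x)}\to s\kappa(s)-\kappa(1),\qquad x\to\infty,\quad s>0 .
\end{equation}

We first check that $\gamma$ is asymptotically equivalent to a regularly varying function and that $\sqrt kB(u_n)\to0$. Both are clear if $A$ is regularly varying. If instead $\kappa(s)$ is not a multiple of $s^{-1}$, the limit in \eqref{eq:erv} is not constant. Theorem~B.2.1 of \citet{HF06} states that, for measurable $L$ and positive $\gamma$, such a limit is a non-zero multiple of $\int_1^sr^{\xi-1}\dd r$ for some real $\xi$, and that $\gamma$ is equivalent to a regularly varying function of index $\xi$. In particular, $\kappa(s)\ne0$ for some $s$ with $|1/s-1|\le\delta$. Comparing \eqref{eq:second} at this $s$ with (B1) for $\chi^i$ gives $\sqrt kB(u_n)\to0$. In both cases the index of $\gamma$ is at most zero, because $L$ is slowly varying and $B\to0$. Hence $\gamma(ex)\le2\gamma(x)$ for large $x$.

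Next, the ratio in \eqref{eq:erv} is bounded by a constant $C'$ for all $s\in[1,e]$ and all large $x$. This follows from the usual proof of the uniform convergence theorem \citep[Section~1.2]{BGT87}, which we recall. Take any $x_j\to\infty$ and $h_j\in[0,1]$, and put $x_j'=x_je^{h_j}$. The measurable sets
\[
S_M=\{h\in[0,2]:\ |L(x_je^h)-L(x_j)|\le M\gamma(x_j)\text{ for all }j\ge M\}
\]
increase to $[0,2]$, and so do the corresponding sets $S_M'$ for $(x_j')$. For some $M$, both have Lebesgue measure greater than $3/2$. Then the subsets $S_M$ and $h_j+S_M'$ of $[0,3]$ intersect for every $j$. For $j\ge M$, this gives $|L(x_j')-L(x_j)|\le M\{\gamma(x_j)+\gamma(x_j')\}=O(\gamma(x_j))$, as required.

Summing over the intervals $[xe^m,xe^{m+1}]$, we obtain $|L(xs)-L(x)|\le2C's^{\log2}\gamma(x)$ for all $s\ge1$ and large $x$. As $\log2<1$,
\[
\EE\log^+(X^*/x)=\frac1x\int_1^\infty L(xs)\,s^{-2}\dd s=\PP(X^*>x)\,\{1+O(B(x))\}.
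\]
Take $x=u_n$ and multiply by $a^*(u_n)$. Since $a^*(u_n)\PP(X^*>u_n)=1+o(k^{-1/2})$ by (B1), condition (B2) follows.\qed

\end{document}
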